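\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\dn}{\partial_{\mathsf n}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\title{A barrier proof of the sharp asymptotics\\ of the first exit point density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the overdamped Langevin dynamics $dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t$ leaves a single potential well when it starts from the quasi stationary distribution. Di Ges\`u, Leli\`evre, Le Peutrec and Nectoux computed, as $h\to0$, the exit flux near each local minimum of $f$ on the boundary, and derived the Eyring-Kramers formula from it. We prove their theorem in about two pages, using one interior estimate and one application of the maximum principle with an explicit barrier. The proof gives the flux at every boundary point with relative error $O(h)$. It holds on compact Riemannian manifolds with boundary, and it does not need the two geometric assumptions of the original statement.
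\end{abstract}

\tableofcontents

\section{Motivation and presentation of the results}

Kinetic Monte Carlo models replace a metastable diffusion by a jump process whose rates are given by the Eyring-Kramers formula. To justify this, one needs the rate of every exit from a well, including the exits which are exponentially less likely than the dominant one. Such rates were obtained in \cite{DLLN} through a long semiclassical analysis. The purpose of this note is to obtain them by an elementary argument.

Section~\ref{sec:qsd} reduces the question to an eigenvalue problem, and Section~\ref{sec:biblio} reviews earlier work. The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:discussion}. Section~\ref{sec:strategy} describes the proof.

\subsection{Overdamped Langevin dynamics and quasi stationary distribution}\label{sec:qsd}

Let $\Omega\subset\mathbb R^d$ be a smooth bounded connected open set and let $f\in C^\infty(\overline\Omega)$. Denote by $\tau_\Omega$ the first exit time from $\Omega$ of the process
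$$dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t,$$
whose generator is
$$L_h=\frac h2\Delta-\nabla f\cdot\nabla .$$
The smallest Dirichlet eigenvalue of $-L_h$ is
\begin{equation}\label{eq:rayleigh}
\lambda_h=\min_{\chi\in H^1_0(\Omega)\setminus\{0\}}\ \frac h2\,\frac{\int_\Omega|\nabla\chi|^2e^{-\frac2hf}}{\int_\Omega\chi^2e^{-\frac2hf}} .
\end{equation}
It is simple, and the minimum is attained at the eigenfunction $u_h\in C^\infty(\overline\Omega)$ determined by
\begin{equation}\label{eq:u}
-L_hu_h=\lambda_hu_h\ \text{ and }\ u_h>0\ \text{ in }\Omega,\qquad u_h=0\ \text{ on }\pa\Omega,\qquad\int_\Omega u_h^2e^{-\frac2hf}=1,
\end{equation}
see \cite[Sections 6.3 and 6.5]{Evans}.

The quasi stationary distribution $\nu_h$ is the probability measure on $\Omega$ with density proportional to $u_he^{-\frac2hf}$. By \cite{LBLLP}, when $X_0\sim\nu_h$ the time $\tau_\Omega$ is exponential with parameter $\lambda_h$ and independent of $X_{\tau_\Omega}$, and the exit rate through a Borel set $\Sigma\subset\pa\Omega$ is
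\begin{equation}\label{eq:rate}
k_h(\Sigma):=\lambda_h\,\mathbb P_{\nu_h}[X_{\tau_\Omega}\in\Sigma]=-\frac h2\,\frac{\int_\Sigma(\dn u_h)\,e^{-\frac2hf}\,d\sigma}{\int_\Omega u_h\,e^{-\frac2hf}} .
\end{equation}
Here $\mathsf n$ is the outward unit normal and $\sigma$ is the surface measure. The problem is thus to estimate $\dn u_h$.

\subsection{Review of the mathematical literature}\label{sec:biblio}

\paragraph{Large deviations and partial differential equations.}
The theory of Freidlin and Wentzell \cite{FW} gives exit probabilities on a logarithmic scale. Matkowsky and Schuss \cite{MS} used a formal boundary layer to predict that, for a single well with $\dn f>0$, the exit density is proportional to $(\dn f)\,e^{-\frac2hf}$. This was proved by Kamin \cite{Kamin}, Day \cite{Day} and Perthame \cite{Perthame} with an additive error $o(1)$, which hides the unlikely exits. Devinatz and Friedman \cite{DF} showed that the principal eigenfunction becomes constant inside the domain, a property known as leveling.

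\paragraph{Semiclassical analysis.}
Helffer and Nier \cite{HN} obtained sharp asymptotics of $\lambda_h$ with Witten Laplacians. Building on their work, Di Ges\`u, Leli\`evre, Le Peutrec and Nectoux \cite{DLLN} treat $\nabla u_h$ as an eigenform and expand it on quasi-modes attached to the local minima of $f|_{\pa\Omega}$. This requires a theory of the Agmon distance on manifolds with boundary, Witten Laplacians with mixed boundary conditions on Lipschitz domains, Agmon estimates and WKB approximations. The method was extended in \cite{LLN} to saddle points of $f$ lying on $\pa\Omega$, a case which we do not consider.

\paragraph{Boundary layer expansions.}
The work closest to ours is that of Borisov and Sultanov \cite{BS} on the mean exit time. For Euclidean domains with $d\ge2$, they construct a complete formal series for the principal eigenfunction in stretched normal coordinates. They then bound the remainders uniformly and in weighted and unweighted Sobolev norms up to $H^2$ \cite[Theorem 2.1]{BS}. Their $H^2$ bound, taken at a high enough order and combined with the trace theorem, controls $\dn u_h$. The Euclidean case of Theorem~\ref{th:main} below can be deduced in this way, so we claim no priority for the fact that the geometric assumptions of \cite{DLLN} can be dropped.

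Our contribution is the proof. One function in closed form replaces the series, and one pointwise inequality replaces the Sobolev estimates up to the boundary. No information on the rest of the spectrum is needed, and no result of \cite{BS} or \cite{DLLN} is used.

\subsection{Statement of the main result}\label{sec:results}

\subsubsection{Notation and hypotheses}

As in \cite{DLLN}, the analytic results hold when $\overline\Omega$ is a compact connected smooth Riemannian manifold of dimension $d\ge1$ with nonempty boundary, $\Delta$ being the Laplace-Beltrami operator. The hypotheses are those of \cite{DLLN}:
\begin{itemize}
\item[\textbf{[H1]}] Both $f$ and $f|_{\pa\Omega}$ are Morse functions, and $\nabla f\neq0$ on $\pa\Omega$.
\item[\textbf{[H2]}] The function $f$ has exactly one critical point $x_0$ in $\overline\Omega$. It lies in $\Omega$, and $f>f(x_0)$ on $\overline\Omega\setminus\{x_0\}$.
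\item[\textbf{[H3]}] The derivative $\dn f$ is positive everywhere on $\pa\Omega$.
\end{itemize}
Under \textbf{[H1]}, let $z_1,\dots,z_n$ be the local minima of $f|_{\pa\Omega}$, with $f(z_1)\le\dots\le f(z_n)$. Let $B_{z_i}\subset\pa\Omega$ be the basin of attraction of $z_i$ for the flow of $-\nabla(f|_{\pa\Omega})$. When $d=1$, $\sigma$ is the counting measure and $\det\Hess f|_{\pa\Omega}=1$. Finally, set
$$Z_h=\int_\Omega e^{-\frac2hf}.$$

\subsubsection{Main result}

\begin{theorem}\label{th:main}
Assume \textbf{[H1]}, \textbf{[H2]} and \textbf{[H3]}. Let $i\in\{1,\dots,n\}$, and let $\Sigma_i$ be an open subset of $\pa\Omega$ with $z_i\in\Sigma_i$ and $\overline{\Sigma_i}\subset B_{z_i}$. Then, as $h\to0$,
\begin{equation}\label{eq:main}
\int_{\Sigma_i}(\dn u_h)\,e^{-\frac2hf}\,d\sigma=A_i(h)\,e^{-\frac{2f(z_i)-f(x_0)}h}\,(1+O(h)),
\end{equation}
where
$$A_i(h)=-\frac{2\pi^{\frac{d-2}4}\,(\det\Hess f(x_0))^{1/4}\,\dn f(z_i)}{\sqrt{\det\Hess f|_{\pa\Omega}(z_i)}}\;h^{\frac{d-6}4}.$$
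\end{theorem}

This is \cite[Theorem 1]{DLLN}, where it is assumed in addition that
\begin{equation}\label{eq:geom}
\begin{gathered}
\inf_{z\in\pa\Omega\setminus B_{z_j}}d_a(z,z_j)>\max\big[f(z_n)-f(z_j),\,f(z_j)-f(z_1)\big]\quad\text{for all }j,\\
f(z_1)-f(x_0)>f(z_n)-f(z_1),
\end{gathered}
\end{equation}
with $d_a$ the Agmon distance. We obtain Theorem~\ref{th:main} by integrating the following pointwise estimate.

\begin{theorem}\label{th:point}
Assume \textbf{[H2]} and \textbf{[H3]}. Then, as $h\to0$ and uniformly in $z\in\pa\Omega$,
\begin{equation}\label{eq:point}
\dn u_h(z)=-\frac{2}{h\sqrt{Z_h}}\,\dn f(z)\,(1+O(h)).
\end{equation}
Moreover, $\int_\Omega u_he^{-\frac2hf}=\sqrt{Z_h}\,(1+O(e^{-c/h}))$ for some $c>0$.
\end{theorem}

In the setting of Section~\ref{sec:qsd}, this describes the whole exit event.

\begin{corollary}\label{co:rates}
Assume \textbf{[H2]} and \textbf{[H3]}. Then, as $h\to0$ and uniformly in the Borel set $\Sigma\subset\pa\Omega$,
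\begin{equation}\label{eq:rates}
k_h(\Sigma)=\frac{1+O(h)}{Z_h}\int_\Sigma(\dn f)\,e^{-\frac2hf}d\sigma,\qquad
\mathbb P_{\nu_h}[X_{\tau_\Omega}\in\Sigma]=\frac{\int_\Sigma(\dn f)\,e^{-\frac2hf}d\sigma}{\int_{\pa\Omega}(\dn f)\,e^{-\frac2hf}d\sigma}\,(1+O(h)).
\end{equation}
If \textbf{[H1]} also holds and $\Sigma_i$ is as in Theorem~\ref{th:main}, one has the Eyring-Kramers formula
\begin{equation}\label{eq:EK}
k_h(\Sigma_i)=\frac{\dn f(z_i)}{\sqrt{\pi h}}\sqrt{\frac{\det\Hess f(x_0)}{\det\Hess f|_{\pa\Omega}(z_i)}}\;e^{-\frac2h(f(z_i)-f(x_0))}\,(1+O(h)).
\end{equation}
\end{corollary}

\subsection{Discussion and generalizations}\label{sec:discussion}

\paragraph{On the geometric assumptions.}
A numerical experiment in \cite[Section 1.6.2]{DLLN} suggests that the first condition in \eqref{eq:geom} is needed. It does not contradict Theorem~\ref{th:main}. The gradient of the potential used there vanishes along curves which reach the boundary, so \textbf{[H2]} and \textbf{[H3]} fail. Our estimates are not uniform near such a potential, since they use lower bounds on $\dn f$ and, away from $x_0$, on $|\nabla f|$. The one-dimensional computation given there for the second condition only bounds a remainder from above, and so provides only a sufficient condition.

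\paragraph{Other subsets of the boundary, and higher orders.}
Since \eqref{eq:point} can be integrated over any set, it also gives \cite[Theorem 2]{DLLN}, which covers sets containing no $z_i$. It is remarked in \cite{DLLN} that the term $O(h)$ in \eqref{eq:main} has a complete asymptotic expansion. We recover this in Section~\ref{sec:expansion} with the same barrier. Deterministic initial conditions are not treated here.

\subsection{Strategy for the proof and outline of the paper}\label{sec:strategy}

Normalize the eigenfunction by its maximum. Its Dirichlet energy is exponentially small, so it is almost equal to a constant $m_h$ near $x_0$. Elsewhere, we compare it with $m_h(1-e^{-2\phi/h})$, where $\phi$ behaves like $\dn f$ times the distance to the boundary. This is the profile of \cite{MS}. The difference is bounded by a multiple of an explicit supersolution which vanishes on $\pa\Omega$, and this bounds its normal derivative too. Such a use of barriers is classical, see \cite[Chapter 14]{GT}.

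The comparison takes place in the uniform norm, without the weight $e^{-\frac2hf}$. The error is therefore equally small at high and low points of the boundary, which is why no condition like \eqref{eq:geom} appears.

Section~\ref{sec:tools} contains the interior estimate and the barrier. Theorems~\ref{th:point} and~\ref{th:main} are proved in Section~\ref{sec:proof}. Section~\ref{sec:consequences} gives the consequences.

\section{General setting and preliminary estimates}\label{sec:tools}

In this section we assume \textbf{[H2]} and \textbf{[H3]}. Theorem~\ref{th:point} is unchanged when a constant is added to $f$, so we take $f(x_0)=0$, and thus $f\ge0$. The letters $C$ and $c$ denote positive constants independent of $h$ which may change from line to line, and $h$ is small. We set
$$v_h=\frac{u_h}{\max_{\overline\Omega}u_h}\in[0,1].$$

\subsection{Leveling near the minimum}

\begin{lemma}\label{le:level}
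There exist an open neighborhood $U$ of $x_0$, independent of $h$ and with $\overline U\subset\Omega$, and numbers $m_h\in[0,1]$, such that
$$\lambda_h+\max_{\overline U}|v_h-m_h|\le Ce^{-c/h}.$$
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $3\delta<\min_{\pa\Omega}f$, and $\chi\in C^\infty_c(\Omega)$ equal to $1$ near $\{f\le3\delta\}$. In \eqref{eq:rayleigh}, the upper integral is at most $Ce^{-6\delta/h}$ and the lower one is at least $\mathrm{vol}(\{f\le\delta\})\,e^{-2\delta/h}$. Hence $\lambda_h\le Ch\,e^{-4\delta/h}$.

Let $U_1\Supset U_2\Supset\dots\Supset U_d$ be small coordinate balls centered at $x_0$ and contained in $\{f<\delta\}$. Since $v_h$ attains the minimum in \eqref{eq:rayleigh},
$$\int_{U_1}|\nabla v_h|^2\le e^{2\delta/h}\int_\Omega|\nabla v_h|^2e^{-\frac2hf}=e^{2\delta/h}\,\frac{2\lambda_h}h\int_\Omega v_h^2e^{-\frac2hf}\le Ce^{-2\delta/h}.$$
Let $m_h$ be the mean of $v_h$ over $U_1$, and let $g=v_h-m_h$. The Poincar\'e inequality gives $\|g\|_{H^1(U_1)}\le Ce^{-\delta/h}$. Moreover,
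$$\Delta g=\frac2h\big(\nabla f\cdot\nabla g-\lambda_hg-\lambda_hm_h\big).$$
The interior regularity estimate for the fixed operator $\Delta$ \cite[Section 6.3.1, Theorem 2]{Evans} is the first inequality in
$$\|g\|_{H^{k+1}(U_{k+1})}\le C\big(\|\Delta g\|_{H^{k-1}(U_k)}+\|g\|_{L^2(U_k)}\big)\le\frac Ch\big(\|g\|_{H^k(U_k)}+\lambda_h\big),\qquad1\le k<d.$$
Therefore $\|g\|_{H^d(U_d)}\le Ch^{1-d}e^{-\delta/h}$. As $H^d(U_d)$ embeds in $C^0(\overline{U_d})$, the lemma holds with $U=U_d$.
\end{proof}

\subsection{An explicit barrier}

Fix any $\phi\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{eq:phi}
\phi>0\ \text{ in }\Omega,\qquad\phi=0\ \text{ and }\ \dn\phi=-\dn f\ \text{ on }\pa\Omega.
\end{equation}
For instance, take a smooth function which is positive in $\Omega$ and equals the distance to $\pa\Omega$ near $\pa\Omega$, and multiply it by a positive smooth extension of $\dn f$. Define
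$$E=e^{-\phi/h},\qquad W=1-E^2,\qquad\Psi=(1+f)W+E-E^2 .$$
Then $0\le W\le\Psi\le C$ on $\overline\Omega$, and $E\le e^{-c/h}$ on $\overline U$. On $\pa\Omega$,
\begin{equation}\label{eq:bdry}
W=\Psi=0,\qquad\dn W=-\frac2h\,\dn f,\qquad|\dn\Psi|\le\frac Ch .
\end{equation}
The function $W$ is the approximate eigenfunction and $\Psi$ is the barrier. In $\Psi$, the term containing $f$ acts in the bulk, and $E-E^2$ acts in the boundary layer.

\begin{lemma}\label{le:barrier}
There exists $c_0>0$ such that, for $h$ small enough,
$$|L_hW|\le CE\ \text{ on }\overline\Omega,\qquad L_h\Psi\le-c_0\Big(1+\frac Eh\Big)\ \text{ on }\overline\Omega\setminus U.$$
\end{lemma}

\begin{proof}
Set $q=|\nabla\phi|^2+\nabla f\cdot\nabla\phi$. Differentiating gives
\begin{equation}\label{eq:LE}
L_h(E^2)=\Big(\frac{2q}h-\Delta\phi\Big)E^2,\qquad L_hE=\Big(\frac{q-\frac12|\nabla\phi|^2}h-\frac12\Delta\phi\Big)E.
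\end{equation}
On $\pa\Omega$ one has $\nabla\phi=-(\dn f)\,\mathsf n$, so that $q=0$ and $q-\frac12|\nabla\phi|^2=-\frac12(\dn f)^2<0$ there. Since $\phi$ is comparable to the distance to $\pa\Omega$, there is thus $\kappa>0$ such that
$$|q|\le C\phi\qquad\text{and}\qquad q-\tfrac12|\nabla\phi|^2\le-\kappa+C\phi^2\qquad\text{on }\overline\Omega.$$
We also have $\phi E\le h$ and $\phi^2E\le h^2$, because $te^{-t}\le1$ and $t^2e^{-t}\le1$ for $t\ge0$. Hence \eqref{eq:LE} yields
$$|L_hW|=|L_h(E^2)|\le CE,\qquad L_hE\le-\kappa\frac Eh+C(h+E).$$
Next, $L_hf=-|\nabla f|^2+\frac h2\Delta f$ and $h\nabla W=2E^2\nabla\phi$, so that
$$L_h\big((1+f)W\big)=W\,L_hf+(1+f)\,L_hW+h\,\nabla f\cdot\nabla W\le-|\nabla f|^2+C(h+E).$$
Adding the three contributions,
$$L_h\Psi\le-|\nabla f|^2-\kappa\frac Eh+C(h+E)\qquad\text{on }\overline\Omega.$$
By \textbf{[H2]}, $|\nabla f|$ has a positive lower bound on $\overline\Omega\setminus U$. For $h$ small, the first two terms therefore absorb the last one on this set.
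\end{proof}

\begin{proposition}\label{pr:compare}
There exists $C>0$ such that the following holds for $h$ small enough. If $\ve>0$ and $w\in C^2(\overline\Omega)$ satisfy
$$w=0\ \text{ on }\pa\Omega,\qquad|w|\le\ve\ \text{ on }\overline U,\qquad|L_hw|\le\ve\Big(1+\frac Eh\Big)\ \text{ in }\Omega,$$
then $|w|\le C\ve$ on $\overline\Omega$ and $|\dn w|\le C\ve/h$ on $\pa\Omega$.
\end{proposition}

\begin{proof}
Let $M=2+1/c_0$ and $G=\pm w-M\ve\Psi$. Then $G=0$ on $\pa\Omega$, and $G\le0$ on $\overline U$ because $\Psi\ge W\ge\frac12$ there. In $\Omega\setminus\overline U$, Lemma~\ref{le:barrier} gives
$$L_hG\ge(Mc_0-1)\,\ve\Big(1+\frac Eh\Big)>0,$$
so $G$ has no local maximum in this open set. Hence $G\le0$ everywhere, that is, $|w|\le M\ve\Psi$ on $\overline\Omega$. Both sides vanish on $\pa\Omega$, so $|\dn w|\le M\ve|\dn\Psi|$ there. We conclude with $\Psi\le C$ and \eqref{eq:bdry}.
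\end{proof}

\section{Proof of Theorems~\ref{th:point} and~\ref{th:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:point}}

We keep the conventions of Section~\ref{sec:tools}.

\medskip\noindent\underline{Step 1.} Comparison with the profile.

\smallskip\noindent
The function $w=v_h-m_hW$ vanishes on $\pa\Omega$. By Lemmas~\ref{le:level} and~\ref{le:barrier},
$$|w|\le|v_h-m_h|+E^2\le Ce^{-c/h}\ \text{ on }\overline U,\qquad|L_hw|\le\lambda_h+CE\le Ch\Big(1+\frac Eh\Big)\ \text{ in }\Omega.$$
Proposition~\ref{pr:compare} applies with $\ve=Ch$, and gives $|w|\le Ch$ and $|\dn w|\le C$. The first bound shows that $1=\max v_h\le m_h+Ch$, so $m_h\ge\frac12$. The second one, with \eqref{eq:bdry} and \textbf{[H3]}, shows that uniformly on $\pa\Omega$,
\begin{equation}\label{eq:dnv}
\dn v_h=-\frac{2m_h}h\,\dn f+O(1)=-\frac{2m_h}h\,\dn f\,(1+O(h)).
\end{equation}

\medskip\noindent\underline{Step 2.} Normalization.

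\smallskip\noindent
Since $\min_{\overline\Omega\setminus U}f>f(x_0)$, the probability measure $Z_h^{-1}e^{-\frac2hf}dx$ gives mass $O(e^{-c/h})$ to $\Omega\setminus U$. Using Lemma~\ref{le:level}, $0\le v_h\le1$ and $m_h\ge\frac12$, we get
\begin{equation}\label{eq:moments}
\int_\Omega v_h^p\,e^{-\frac2hf}=m_h^p\,Z_h\,(1+O(e^{-c/h})),\qquad p=1,2.
\end{equation}
By \eqref{eq:u} and the case $p=2$,
\begin{equation}\label{eq:uv}
u_h=\frac{1+\alpha_h}{m_h\sqrt{Z_h}}\;v_h\qquad\text{for a constant }\alpha_h=O(e^{-c/h}).
\end{equation}
Now \eqref{eq:dnv} gives \eqref{eq:point}, and the case $p=1$ of \eqref{eq:moments} gives the second assertion. \qed

\subsection{Proof of Theorem~\ref{th:main}}

We no longer assume $f(x_0)=0$. The function $f$ strictly decreases along nonconstant trajectories of $-\nabla(f|_{\pa\Omega})$. Hence $z_i$ is the only minimum point of $f$ on the compact set $\overline{\Sigma_i}\subset B_{z_i}$, and it lies in the open set $\Sigma_i$. By \textbf{[H1]}, the minima $x_0$ and $z_i$ are nondegenerate, so Laplace's method gives
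\begin{align}
Z_h&=\frac{(\pi h)^{\frac d2}}{\sqrt{\det\Hess f(x_0)}}\;e^{-\frac2hf(x_0)}\,(1+O(h)),\label{eq:lap1}\\
\int_{\Sigma_i}(\dn f)\,e^{-\frac2hf}d\sigma&=\frac{(\pi h)^{\frac{d-1}2}\,\dn f(z_i)}{\sqrt{\det\Hess f|_{\pa\Omega}(z_i)}}\;e^{-\frac2hf(z_i)}\,(1+O(h)).\label{eq:lap2}
\end{align}
Since \eqref{eq:point} is uniform and $\dn f>0$,
$$\int_{\Sigma_i}(\dn u_h)\,e^{-\frac2hf}d\sigma=-\frac{2\,(1+O(h))}{h\sqrt{Z_h}}\int_{\Sigma_i}(\dn f)\,e^{-\frac2hf}d\sigma .$$
Inserting \eqref{eq:lap1} and \eqref{eq:lap2}, and noting that $h^{-1}(\pi h)^{\frac{d-1}2-\frac d4}=\pi^{\frac{d-2}4}h^{\frac{d-6}4}$, we obtain \eqref{eq:main}. \qed

\section{Consequences and generalizations}\label{sec:consequences}

\subsection{Proof of Corollary~\ref{co:rates}}

Inserting the two estimates of Theorem~\ref{th:point} in \eqref{eq:rate} gives the first formula in \eqref{eq:rates}. The choice $\Sigma=\pa\Omega$ gives the asymptotics of $\lambda_h=k_h(\pa\Omega)$, and dividing by it gives the second formula. Finally, \eqref{eq:EK} follows from \eqref{eq:rates}, \eqref{eq:lap1} and \eqref{eq:lap2}. \qed

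\subsection{Complete asymptotic expansion}\label{sec:expansion}

To go beyond the order $O(h)$, we keep the barrier and improve the profile. The improved profile is the usual WKB one, as in \cite{HN} and \cite[Section 4.4.1]{DLLN}.

\begin{proposition}\label{pr:expansion}
Assume \textbf{[H2]} and \textbf{[H3]}. There exist $b_0,b_1,\ldots\in C^\infty(\pa\Omega)$ such that, for every $N\ge0$ and uniformly on $\pa\Omega$,
$$\dn u_h=-\frac2{h\sqrt{Z_h}}\Big(\dn f+h\sum_{k=0}^Nb_kh^k+O(h^{N+2})\Big).$$
If \textbf{[H1]} also holds, the term $O(h)$ in \eqref{eq:main} has an asymptotic expansion in integer powers of $h$.
\end{proposition}

\begin{proof}
We use the conventions of Section~\ref{sec:tools}. The boundary data in \eqref{eq:phi} are compatible with the first order equation $q=|\nabla\phi|^2+\nabla f\cdot\nabla\phi=0$. They are noncharacteristic, since $(2\nabla\phi+\nabla f)\cdot\mathsf n=-\dn f\neq0$. By the method of characteristics \cite[Section 3.2]{Evans}, we may thus choose $\phi$ satisfying \eqref{eq:phi} and such that $q=0$ near $\pa\Omega$.

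Let $T=(2\nabla\phi+\nabla f)\cdot\nabla+\Delta\phi$. Its vector field is transverse to $\pa\Omega$. Solving linear ordinary differential equations along this field, we find $a_k\in C^\infty(\overline\Omega)$ such that, in a neighborhood $V$ of $\pa\Omega$ which is independent of $k$ and on which $q=0$,
$$Ta_0=0,\quad a_0|_{\pa\Omega}=1,\qquad Ta_k=\tfrac12\Delta a_{k-1},\quad a_k|_{\pa\Omega}=0\quad(k\ge1).$$
Set $a=\sum_{k=0}^Nh^ka_k$. By \eqref{eq:LE},
$$L_h(aE^2)=\Big(\frac{2q}h\,a-Ta+\frac h2\Delta a\Big)E^2 .$$
This equals $\frac12h^{N+1}(\Delta a_N)E^2$ in $V$ and is $O(e^{-c/h})$ outside $V$. Together with Lemma~\ref{le:level}, this shows that Proposition~\ref{pr:compare} applies to $w=v_h-m_h(1-aE^2)$ with $\ve=C_Nh^{N+2}$. Hence
$$\dn v_h=-\frac{2m_h}h\Big(\dn f+\frac h2\,\dn a\Big)+O(h^{N+1}).$$
By \eqref{eq:uv} and $m_h\ge\frac12$, the first claim holds with $b_k=\frac12\dn a_k$. The second claim follows by using the complete Laplace expansions of $Z_h$ and of the integrals over $\Sigma_i$.
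\end{proof}

\end{document}
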